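\documentclass[pra,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Irreversible degradation of quantum coherence at any coupling,\\ and its revival at large acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coherence shared by a two-level Unruh-DeWitt detector and an arbitrary idle system, without expanding in the coupling to the field. We prove that the detector's channel has full Kraus rank for every nonzero gap and coupling and on every timelike trajectory. It follows that a convex measure of coherence or entanglement is frozen if and only if it is unaffected by replacing the detector with a maximally mixed qubit. We then consider a detector whose uniform acceleration $a$ is much larger than its gap $\Omega$ and whose size is of order $1/a$ or less. The $l_1$ coherence of an entangled pair decays at an explicit rate proportional to $\Omega^2/a$, with an error that is controlled uniformly in time. The coherence therefore returns to its initial value as $a\to\infty$, whereas the first-order treatment predicts that it vanishes. Entanglement dies at a time of order $\ln(a/\Omega)/a$, which we determine asymptotically, and it never reappears.
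\end{abstract}

\maketitle

\section{Introduction}

In quantum field theory the noise that a system experiences depends on how it moves. The best known example is the Unruh effect: a detector with proper acceleration $a$ responds to the Minkowski vacuum as to a bath at temperature $a/2\pi$ \cite{Unruh,UW}. This noise damages the resources used in quantum information processing. For instance, first-order perturbation theory predicts that the entanglement of two qubits dies suddenly when one of them is accelerated \cite{LM}.

Coherence is another such resource \cite{BCP}, and for suitable states it is frozen, that is, left unchanged, by local noise \cite{BCA,Yu}. Wang, Tian, Jing and Fan \cite{WTJF} asked whether Unruh noise allows this. For a family of pure two-qubit states, evolved to first order, they found that it does not. They also found that coherence outlives entanglement and tends to zero as $a\to\infty$. The same approximation has since been applied to basis-independent coherence \cite{Du}, to mixed X states \cite{Zhao}, and to cluster states, for which some entanglement is frozen \cite{Li,Huang}. As Zhao \emph{et al.} point out \cite{Zhao}, its expansion parameter diverges with $a$, so it cannot decide what happens at large acceleration.

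Results beyond first order are of two kinds. Master equations resum the weak-coupling series \cite{Zhang,MA,KB}. Among their findings is that a degenerate qubit keeps part of its phase information \cite{MA}. Exact solutions exist for oscillators \cite{LCH}, and for qubits that are gapless or coupled for a single instant \cite{Landulfo,GM,Tjoa}. Neither approach settles the freezing question for a gapped qubit that interacts for a finite time.

In this paper we treat that system at arbitrary coupling. Theorem~\ref{t1} gives a necessary and sufficient condition for freezing. It holds for all initial states, all convex measures and all trajectories. Theorem~\ref{t2} gives the coherence and the entanglement at large acceleration for all interaction times. It shows that sudden death of entanglement is a true property of the model, and that the vanishing of coherence is not.

The mechanism behind Theorem~\ref{t2} is the slowing of a two-level system by strong damping \cite{HS}, and its rate is the golden-rule rate of the spin-boson model \cite{Leggett}. K\"onenberg and Merkli \cite{KM} justified rates of this type at arbitrary coupling. They use a polaron transformation, which is singular for the Ohmic spectrum of the Unruh bath. We use instead a transfer operator in the spirit of Ruelle \cite{Ruelle}. Theorem~\ref{t1} relies on the Reeh-Schlieder property, which Ruep \cite{Ruep} used to show that local probe modes are mixed.

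The paper is organized as follows. Section II derives the exact evolution of the detector. Section III recalls the resource measures. Section IV states and proves the results, and Sec. V concludes.

\section{Exact evolution of the detectors' state}

Rob carries a two-level detector $R$ with ground state $|0\rangle$, excited state $|1\rangle$ and $\sigma_z=|0\rangle\langle0|-|1\rangle\langle1|$. Alice holds a finite-dimensional system $A$, which may consist of many qubits and is not coupled to the field. We omit its free evolution. The initial state is $\rho\otimes|0_M\rangle\langle0_M|$, where $\rho$ is any state of $AR$ and $|0_M\rangle$ is the vacuum of a massless scalar field in $3+1$ dimensions. We set $c=\hbar=1$.

With the field in the interaction picture, the Hamiltonian for $0\le\tau\le T$ is
\begin{align}
H(\tau)&=-\tfrac{\Omega}{2}\sigma_z+\lambda\sigma_x\phi(\tau),\label{H}\\
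\phi(\tau)&=\int d^3\zeta\,F(\zeta)\,w(\tau,\zeta)\,\phi(X(\tau,\zeta)).\nonumber
\end{align}
This is the model of Refs.~\cite{UW,WTJF}, with the Gaussian profile replaced by one of compact support. We assume the following.
\begin{itemize}
\item The profile $F\ge0$ is smooth and compactly supported, with $\int F=1$.
\item The map $X$ is smooth. The worldlines $X(\cdot,\zeta)$ are timelike and future directed, and the slices $X(\tau,\cdot)$ are spacelike hypersurfaces.
\item The weight $w$, which contains the switching function and the volume factor, is smooth on the closed worldtube and positive for $0<\tau<T$.
\end{itemize}
The one-particle vector $g_\tau=\phi(\tau)|0_M\rangle$ is
\begin{equation}
g_\tau(\mathbf k)=\int \frac{d^3\zeta\,Fw}{\sqrt{16\pi^3|\mathbf k|}}\,e^{i(|\mathbf k|X^0-\mathbf k\cdot\mathbf X)}.\label{g}
\end{equation}
On a spacelike slice the phase has no stationary point. Hence $g_\tau$ decays rapidly in $\mathbf k$ and is continuous in $\tau$ as an element of $L^2$. The smeared Wightman function is $W(\tau,\tau')=\langle g_\tau,g_{\tau'}\rangle$.

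Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. A \emph{path} is a step function $s:[0,T]\to\{\pm1\}$, specified by its initial value $s_0$ and its jump times $0<\tau_1<\dots<\tau_n<T$. Its final value is $s_T$. Field commutators are numbers, so the field propagator along a path is
\[
V[s]=e^{-i\lambda^2\int_{\tau>\tau'}s(\tau)s(\tau')\,{\rm Im}W}\;e^{-i\lambda\int s\phi\,d\tau}.
\]
The gap term in Eq.~(\ref{H}) is bounded and exchanges $|\pm\rangle$. The propagator $U$ is therefore given, for all $\lambda$ and $\Omega$, by the norm-convergent series
\begin{equation}
\langle s_T|U|s_0\rangle=\sum_{n}\Big(\frac{i\Omega}{2}\Big)^n\int_{\tau_1<\dots<\tau_n}\!\!d^n\tau\,V[s],\label{dyson}
\end{equation}
where the sum is over $n$ with $(-1)^ns_0=s_T$.

Tracing out the field defines a channel $\Phi$ on $R$, and the final state is $\rho_T=({\rm id}\otimes\Phi)(\rho)$. The matrix elements of $\Phi$ are sums over two paths, weighted by the influence functional \cite{FV} $\mathcal F[s,s']=\langle0_M|V[s']^\dagger V[s]|0_M\rangle$. The Weyl relations give
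\begin{align}
\ln\mathcal F={}&-\lambda^2\int_0^Td\tau\,[s(\tau)-s'(\tau)]\int_0^\tau d\tau'\nonumber\\
&\times\big[W(\tau,\tau')s(\tau')-\overline{W(\tau,\tau')}s'(\tau')\big],\label{F}
\end{align}
and $|\mathcal F|\le1$.

The Hamiltonian is invariant under conjugation by $\sigma_z$ combined with $\phi\to-\phi$, and the vacuum is even. Thus $\Phi$ is \emph{covariant}: $\Phi(\sigma_z\cdot\sigma_z)=\sigma_z\Phi(\cdot)\sigma_z$. It follows that
\[
\Phi(|j\rangle\langle j|)=\sum_kp_{kj}|k\rangle\langle k|,\quad
\Phi(|0\rangle\langle1|)=u|0\rangle\langle1|+v|1\rangle\langle0|.
\]
In terms of $M_{jk}=\frac12\tr[\sigma_j\Phi(\sigma_k)]$, with $\sigma_0=I$,
\begin{equation}
\begin{aligned}
2u&=M_{xx}+M_{yy}+i(M_{xy}-M_{yx}),\\
2v&=M_{xx}-M_{yy}+i(M_{xy}+M_{yx}),\\
4p_{00}p_{11}&=(1+M_{zz})^2-M_{z0}^2,\\
4p_{01}p_{10}&=(1-M_{zz})^2-M_{z0}^2.
\end{aligned}\label{uv}
\end{equation}

By a \emph{uniformly accelerated} detector we mean the rigid body
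\[
X=a^{-1}(\zeta_1\sinh a\tau,\ \zeta_1\cosh a\tau,\ \zeta_2,\ \zeta_3),\qquad w=\zeta_1,
\]
with $F$ supported in $\zeta_1>0$. The worldline $\zeta=(1,0,0)$ has proper time $\tau$ and proper acceleration $a$. Lengths are measured in units of the horizon distance $1/a$, because a rigid body must not reach the horizon. The channel then depends only on $\lambda$, $F$, $aT$ and
\[
\varepsilon=\Omega/a .
\]

Define $d\ge0$ by $\cosh d=1+|\zeta-\zeta'|^2/(2\zeta_1\zeta_1')$. The vacuum two-point function gives, with $t=\tau-\tau'$,
\begin{equation}
W(t)=\frac{a^2}{8\pi^2}\iint\frac{F(\zeta)F(\zeta')\,d^3\zeta\,d^3\zeta'}{\cosh d-\cosh a(t-i0)}.\label{W}
\end{equation}
Since $W$ is continuous and $d$ is bounded on the support,
\begin{equation}
|W(t)|\le {\rm const}\cdot a^2e^{-a|t|}.\label{decay}
\end{equation}
Shifting the contour by $2\pi i/a$ and collecting the residues at $at=\pm d$, we obtain
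\begin{align*}
\int e^{i\omega t}W(t)\,dt&=\frac{\omega\,G(\omega/a)}{2\pi(1-e^{-2\pi\omega/a})},\\
G(x)&=\iint F(\zeta)F(\zeta')\frac{\sin xd}{x\sinh d}\,d^3\zeta\,d^3\zeta'.
\end{align*}
The form factor $G$ is even, and $0<G(0)\le1$. Because $W$ is continuous and of positive type, $G\ge0$ and $\int_0^\infty xG\,dx<\infty$. With $\xi=(s-s')/2$ on $[0,T]$ and $\xi=0$ elsewhere,
\begin{equation}
-\ln|\mathcal F|=\frac{\lambda^2}{4\pi^2}\int d\omega\,\omega\coth\frac{\pi\omega}{a}\,G\Big(\frac\omega a\Big)|\hat\xi(\omega)|^2,\label{modF}
\end{equation}
where $\hat\xi(\omega)=\int e^{i\omega\tau}\xi\,d\tau$.

We shall also need the function $K=Q+i\vartheta$ given by
\begin{equation}
K(t)=\frac{\lambda^2}{\pi^2}\int_0^\infty\!dx\,G(x)\frac{\cosh\pi x-\cosh[(\pi-iat)x]}{x\sinh\pi x}.\label{K}
\end{equation}
It satisfies $K''=4\lambda^2W$ and $K(0)=Q'(0)=0$. By the Riemann-Lebesgue lemma, $\vartheta'(\infty)=0$. Equation~(\ref{decay}) then shows that $\vartheta(t)$ has a limit as $t\to\infty$, and that for $t\ge0$
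\begin{equation}
Q(t)=\Gamma t-\ln Z+O(e^{-at}),\label{Q}
\end{equation}
where
\[
\Gamma=\frac{\lambda^2aG(0)}{2\pi^2},\qquad \ln Z=4\lambda^2\int_0^\infty t\,{\rm Re}W\,dt .
\]
Both $\Gamma/a$ and $Z$ are independent of $a$.

\section{Quantification of quantum coherence}

The reference basis is the product of a fixed basis $\{|j\rangle\}$ of $A$ and the energy basis of $R$. A channel is incoherent if it has Kraus operators each of which maps diagonal states to diagonal operators. A coherence measure in the sense of Ref.~\cite{BCP} vanishes exactly on diagonal states, is convex, and does not increase under incoherent channels. Examples are $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ and the relative entropy of coherence.

We call a real-valued function $C$ on states \emph{admissible} if it is convex and does not increase under ${\rm id}\otimes\Psi$ for any covariant channel $\Psi$ on $R$. If $\Psi$ has Kraus operators $K_n$, covariance lets us replace them by the operators $\frac12(K_n\pm\sigma_zK_n\sigma_z)$. These are diagonal or antidiagonal, so ${\rm id}\otimes\Psi$ is incoherent. Hence every coherence measure is admissible, as is the trace-distance coherence. So is every convex entanglement monotone across any partition of the parties. We say that $C$ is \emph{frozen} if $C(\rho_T)=C(\rho)$.

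The states studied in Ref.~\cite{WTJF} are
\[
|\psi_\theta\rangle=\sin\theta|0_A1_R\rangle+\cos\theta|1_A0_R\rangle .
\]
For these, $\rho_T$ is an X state. Its $l_1$ coherence and its concurrence $\mathcal C$ \cite{Wootters} are
\begin{equation}
\begin{gathered}
C_{l_1}=\eta\,|\sin2\theta|,\qquad \eta=|u|+|v|,\\
\mathcal C=|\sin2\theta|\max\{0,E_1,E_2\},\\
E_1=|u|-\sqrt{p_{01}p_{10}},\quad E_2=|v|-\sqrt{p_{00}p_{11}}.
\end{gathered}\label{res}
\end{equation}
Thus $\eta$ is the fraction of the coherence that survives. Since $\psi_{\pi/4}$ is maximally entangled, $E_1,E_2\le0$ holds exactly when $\Phi$ is entanglement breaking, meaning that $\rho_T$ is separable across $A|R$ for every input \cite{HSR}.

Let $\mathcal S$ be the class of states supported in the range of a projector $P=\sum_j|j,r_j\rangle\langle j,r_j|$, with one bit $r_j$ for each basis state of $A$. It contains $\psi_\theta$ and all GHZ, W and Dicke states. On $\mathcal S$, a random bit flip of $R$ is undone by the incoherent channel with Kraus operators $P$ and $\sigma_x(I-P)$. Such noise therefore freezes every coherence measure on $\mathcal S$. This is the mechanism of Refs.~\cite{BCA,Yu}.

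\section{Dynamics of quantum coherence for the exact detector model}

\subsection{Irreversibility at any coupling}

Let $\rho_\circ=\tr_R\rho\otimes I/2$ be the state obtained by replacing the detector with a maximally mixed qubit.

\begin{theorem}\label{t1}
Let $\lambda\Omega\ne0$, and let the trajectory, profile and switching be as in Eq.~(\ref{H}). Then the Choi matrix $J=\sum_{ij}|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$ is positive definite. If $\mu\in(0,1]$ is twice its least eigenvalue, then for every $A$, every $\rho$ and every admissible $C$,
\begin{equation}
0\le C(\rho_T)-C(\rho_\circ)\le(1-\mu)\,[C(\rho)-C(\rho_\circ)].\label{main1}
\end{equation}
In particular, $C$ is frozen if and only if $C(\rho)=C(\rho_\circ)$.
\end{theorem}

\begin{proof}
\emph{Step 1: different paths radiate differently.} Write $g[f]=\int f(\tau)g_\tau d\tau$. We claim that $g[f]\neq0$ for every real step function $f$ that is nonzero on some interval.

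Suppose that $g[f]=0$, and put $z=X^0-X^3$. The function $g[f](\mathbf k)$ is continuous for $\mathbf k\neq0$, so Eq.~(\ref{g}) gives
\[
\int fFw\,e^{ikz}\,d\tau\,d^3\zeta=0
\]
for all $k>0$. By conjugation and continuity this holds for all real $k$. The image of the signed measure $fFw\,d\tau\,d^3\zeta$ under $z$ therefore vanishes.

Let $(t_1,t_2)$ be the first interval on which $f$ is a nonzero constant. Let $z_2$ be the minimum of $z(t_2,\cdot)$ on the support of $F$. The worldlines are timelike, so $\partial_\tau z>0$. Hence the set $\{z<z_2\}$ meets the worldtube only at $\tau<t_2$, where $fFw$ does not change sign. It also contains an open set on which $fFw\neq0$. Its measure is therefore nonzero, which is a contradiction.

\emph{Step 2: superpositions of paths cannot cancel.} The space of paths is a countable disjoint union of open simplices and two points. Let $m$ be a finite complex measure on it such that
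\begin{equation}
\int dm(s)\,V[s]|0_M\rangle=0.\label{null}
\end{equation}
We claim that $m=0$.

Choose an open region spacelike to the compact worldtube. By the Reeh-Schlieder theorem \cite{RS}, the vectors $\phi(f)|0_M\rangle$, with $f$ a real test function supported in that region, have dense complex span in the one-particle space. Pick a sequence $k_1,k_2,\dots$ of such vectors with dense span. The field commutator vanishes at spacelike separation, so
\[
y_j(s)=\lambda\langle k_j,g[s]\rangle
\]
is real. The map $y=(y_1,y_2,\dots)$ from paths to $\mathbb R^{\mathbb N}$ is continuous, and it is injective by Step 1.

The vector $V[s]|0_M\rangle$ is a coherent state of amplitude $-i\lambda g[s]$. Take the inner product of Eq.~(\ref{null}) with $e^{a^\dagger(k)}|0_M\rangle$, where $k=\sum_jt_jk_j$ is a finite real combination. This gives
\[
\int dm'(s)\,e^{-i\sum_jt_jy_j(s)}=0,\quad dm'=\langle0_M|V[s]|0_M\rangle\,dm .
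\]
By uniqueness of the Fourier transform, all finite-dimensional marginals of the image measure $y_*m'$ vanish. Hence $y_*m'=0$. For a compact set $B$ of paths, $y(B)$ is compact and $m'(B)=y_*m'(y(B))=0$. So $m'=0$ by regularity. Since $\langle0_M|V[s]|0_M\rangle$ never vanishes, $m=0$.

\emph{Step 3: full rank.} Up to a change of basis and a transposition, $J$ is the Gram matrix of the four field vectors $\langle s_T|U|s_0\rangle|0_M\rangle$. Suppose that a combination of them with coefficients $c_{s_Ts_0}$ vanishes. By Eq.~(\ref{dyson}), this is Eq.~(\ref{null}) for the finite measure
\[
dm=c_{s_Ts_0}(i\Omega/2)^n\,d^n\tau .
\]
Step 2 gives $m=0$. The paths with $n=0$ give $c_{++}=c_{--}=0$. Since $\Omega\ne0$, those with $n=1$ give $c_{+-}=c_{-+}=0$. Thus $J>0$.

\emph{Step 4: the resource inequality.} The channel $\mathcal D(\cdot)=\tr(\cdot)I/2$ is covariant and has Choi matrix $I/2$. Hence $\Phi=\mu\mathcal D+(1-\mu)\Psi$ for some covariant channel $\Psi$. Convexity and monotonicity give
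\[
C(\rho_T)\le\mu C(\rho_\circ)+(1-\mu)C(\rho).
\]
Also $({\rm id}\otimes\mathcal D)(\rho_T)=\rho_\circ$, so $C(\rho_T)\ge C(\rho_\circ)$. This proves Eq.~(\ref{main1}), and the freezing criterion follows from $\mu>0$.
\end{proof}

For $\psi_\theta$ the state $\rho_\circ$ is diagonal. Every coherence measure then loses at least the fraction $\mu$ of its value, and no incoherent operation on $AR$ can restore it. If $\Omega=0$, on the other hand, $\Phi$ is a random bit flip and the coherence is frozen. The exact freezing condition for $\psi_\theta$ is therefore
\[
\lambda\,\Omega\,\sin2\theta=0 .
\]
The loss requires no acceleration, since the theorem also covers inertial detectors.

For multipartite states, Theorem~\ref{t1} shows that the protection seen in Refs.~\cite{Li,Huang} has only one possible origin when a single detector is coupled. A frozen resource must survive the discarding of that detector.

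\subsection{Revival of coherence and death of entanglement}

For uniform acceleration, Ref.~\cite{WTJF} obtains
\[
\eta\approx\frac{1-q}{1-q+\nu^2(\sin^2\theta+q\cos^2\theta)},
\]
where $q=e^{-2\pi\Omega/a}$ and, for a small detector, $\nu^2=\lambda^2\Omega T/2\pi$. This tends to zero as $a\to\infty$. The expansion parameter, however, is $\nu^2/(1-q)\simeq\lambda^2aT/4\pi^2$. It is already at least one at the predicted point of sudden death, $\nu^2\sqrt q=1-q$.

To state the exact behavior, define the positive constant
\begin{equation}
b=\int_0^\infty\!dt\,\exp\Big[-\frac{\lambda^2}{\pi^2}\int_0^\infty\!dx\,G(x)\frac{\cosh\pi x-\cos xt}{x\sinh\pi x}\Big].\label{b}
\end{equation}

\begin{theorem}\label{t2}
Consider a uniformly accelerated detector with any fixed $\lambda\ne0$ and $F$. For small $\varepsilon=\Omega/a>0$ there is a rate
\[
\gamma=b\,\frac{\Omega^2}{a}\,[1+O(\varepsilon^2)]
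\]
with the following properties. The implied constants depend only on $\lambda$ and $F$.

(i) Uniformly for all $T\ge1/a$,
\begin{equation}
\eta=e^{-\gamma T}\,[1+O(\varepsilon^2)].\label{main2}
\end{equation}

(ii) Let $T_*$ solve $\gamma T_*e^{\Gamma T_*}=2Z$, so that
\[
\Gamma T_*=2\ln\frac a\Omega-\ln\ln\frac a\Omega+O(1).
\]
Fix $\delta>0$. If $\varepsilon$ is small enough, every entangled $\psi_\theta$ remains entangled for all $T\le T_*-\delta/\Gamma$, and $\Phi$ is entanglement breaking for all $T\ge T_*+\delta/\Gamma$.

(iii) Fix $\Omega$ and $T$ and let $a\to\infty$. Then $\Phi$ is entanglement breaking for all sufficiently large $a$, while
\[
\eta=1-b\,\Omega^2T/a+O(a^{-2}).
\]
Moreover, $C(\rho_T)\to C(\rho)$ for every $\rho\in\mathcal S$ and every continuous coherence measure $C$.
\end{theorem}

\begin{proof}
We use units with $a=1$.

\emph{Step 1: a semigroup on histories.} The maps $\Phi$ at different $T$ do not form a semigroup, because the field has memory. We therefore include the memory in the state.

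A \emph{history} is a measurable map $h=(h_1,h_2):(-\infty,0)\to[-1,1]^2$. Distances between histories are measured with the norm
\[
\|h\|=\int_{-\infty}^0e^{\tau}(|h_1|+|h_2|)\,d\tau .
\]
Let $\mathcal B$ be the Banach space of complex functions $f(\alpha,h)$, with $\alpha\in\{\pm1\}^2$, that are bounded and Lipschitz in $h$. Its norm is the supremum plus the Lipschitz constant.

Given $h$ and two paths $(s,s')$ on $[0,T]$ that start at $\alpha$, extend the pair to negative times by $h$. Let $\mathcal F_h$ be given by Eq.~(\ref{F}) with the $\tau'$ integral extended to $-\infty$. Put $\alpha_T=(s_T,s_T')$ and $h_T(\tau)=(s,s')(\tau+T)$. Define
\begin{align*}
(\mathcal L_Tf)(\alpha,h)={}&\sum_{n,n'\ge0}\Big(\frac{i\varepsilon}2\Big)^n\Big(\frac{-i\varepsilon}2\Big)^{n'}\\
&\times\int d^n\tau\,d^{n'}\tau'\;\mathcal F_h\,f(\alpha_T,h_T),
\end{align*}
where the integrals run over the ordered jump times of $s$ and $s'$. Cutting the paths at an intermediate time gives $\mathcal L_{T+T'}=\mathcal L_T\mathcal L_{T'}$.

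We have $\mathcal F_h=\mathcal Fe^{L(h)}$ with $L$ linear in $h$. By Eq.~(\ref{decay}), $|L(h)|\le{\rm const}\,\|h\|$, uniformly in $T$ and in the paths. So $e^{L}$ is uniformly bounded and Lipschitz. Also $\|h_T-\tilde h_T\|=e^{-T}\|h-\tilde h\|$ for two histories $h,\tilde h$. The coefficient of $\varepsilon^n$ in $\mathcal L_T$ thus has operator norm at most ${\rm const}\,T^n/n!$, and $\mathcal L_T$ is entire in $\varepsilon$.

Equations (\ref{dyson}) and (\ref{F}) give $M_{jk}=\ell_k(\mathcal L_Tf_j)$, where
\begin{align*}
f_j(\alpha,h)&=\langle\alpha_2|\sigma_j|\alpha_1\rangle,\\
\ell_k(f)&=\tfrac12\sum_\alpha\langle\alpha_1|\sigma_k|\alpha_2\rangle f(\alpha,0).
\end{align*}

There are two symmetries. First, the reflection $(\alpha,h)\to(-\alpha,-h)$ commutes with $\mathcal L_T$. It splits $\mathcal B$ into an even part $\mathcal B_+$, which contains $f_0,f_z$, and an odd part $\mathcal B_-$, which contains $f_x,f_y$. Second, let $\Sigma$ be multiplication by $\alpha_1\alpha_2$. Each jump reverses this product, so $\Sigma\mathcal L_T(\varepsilon)\Sigma=\mathcal L_T(-\varepsilon)$. Under $\Sigma$, both $f_j$ and $\ell_j$ are even for $j=0,x$ and odd for $j=y,z$.

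\emph{Step 2: the spectrum.} At $\varepsilon=0$ the paths are constant. If $\alpha_1=\alpha_2$, then $\mathcal F_h=1$ and $\|h_T-\underline\alpha\|\le4e^{-T}$, where $\underline\alpha$ is the constant history. If $\alpha_1\ne\alpha_2$, then $\mathcal F_h=e^{-Q(T)}e^{L(h)}$. Define $(\Pi f)(\alpha,h)$ to be $f(\alpha,\underline\alpha)$ in the first case and zero in the second. By Eq.~(\ref{Q}),
\[
\|\mathcal L_T(0)-\Pi\|\le{\rm const}\,e^{-2cT},\qquad 2c=\min(1,\Gamma).
\]
The projection $\Pi$ has rank one on each of $\mathcal B_\pm$, and $\mathcal L_T(0)\Pi=\Pi\mathcal L_T(0)=\Pi$. So on each of $\mathcal B_\pm$ the operator $\mathcal L_1(0)$ has the simple eigenvalue $1$, and the rest of its spectrum lies in $|z|\le e^{-2c}$.

We now apply analytic perturbation theory for an isolated simple eigenvalue of a bounded operator \cite{Kato}. For complex $\varepsilon$ in a small disk, the eigenvalue and its rank-one projection $\Pi_\pm(\varepsilon)$ are analytic. The remaining spectrum stays inside the circle $|z|=e^{-c}$, on which the resolvent is uniformly bounded. The Cauchy integral over this circle gives
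\[
\|\mathcal L_T(1-\Pi_\pm)\|\le{\rm const}\,e^{-cT}\quad\text{on }\mathcal B_\pm
\]
for integer $T$. The semigroup law extends the bound to all $T\ge0$.

Since $\mathcal L_T$ commutes with $\mathcal L_1$, it acts on the range of $\Pi_\pm$ as a scalar. This scalar is multiplicative in $T$. It is continuous in $T$, because $(\mathcal L_Tf)(\alpha,h)$ is, and it equals $1+O(\varepsilon)$ for $T\le1$. It therefore has the form $e^{-\gamma_\pm T}$, with $\gamma_\pm$ analytic in $\varepsilon$ and $\gamma_\pm(0)=0$. The symmetry $\Sigma$ shows that $\gamma_\pm$ is even.

\emph{Step 3: the channel.} By Step 2,
\begin{equation}
M_{jk}=A_{jk}(\varepsilon)e^{-\gamma_\pm T}+r_{jk}(\varepsilon,T),\label{split}
\end{equation}
with $\gamma_+$ for $j=0,z$ and $\gamma_-$ for $j=x,y$. The functions $A_{jk}$ and $r_{jk}$ are analytic in a disk independent of $T$, on which $|r_{jk}|\le{\rm const}\,e^{-cT}$. They are even in $\varepsilon$ for $j=k$, and odd for $jk=xy,yx,z0$.

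At $\varepsilon=0$ we have $M_{xx}=1$ and $M_{yy}=M_{zz}=e^{-Q(T)}$. Hence $A_{xx}(0)=1$ and $A_{yy}(0)=A_{zz}(0)=0$. For small real $\varepsilon$, the identity $M_{00}=1$ for all $T$ forces $\gamma_+=0$. Likewise, the reality of $M_{xx}$ for all $T$ forces $\gamma:=\gamma_-$ to be real. Cauchy's estimates and $|\gamma|<c$ now give, uniformly in $T\ge0$,
\begin{equation}
\begin{aligned}
M_{xx}&=e^{-\gamma T}+O(\varepsilon^2e^{-\gamma T}),\\
M_{yy}&=e^{-Q(T)}+O(\varepsilon^2e^{-\gamma T}),\\
M_{xy},M_{yx}&=O(\varepsilon e^{-\gamma T}),\\
M_{zz}&=e^{-Q(T)}+O(\varepsilon^2),\qquad M_{z0}=O(\varepsilon).
\end{aligned}\label{M}
\end{equation}

\emph{Step 4: the rate.} Write $\gamma=\gamma_2\varepsilon^2+O(\varepsilon^4)$. By Eq.~(\ref{split}), the coefficient of $\varepsilon^2$ in $M_{xx}$ is $-\gamma_2T+O(1)$ at large $T$.

We can also compute this coefficient directly. By covariance,
\[
M_{xx}=\tr[\sigma_x\Phi(|+\rangle\langle+|)]=1-2\big\|\langle-|U|+\rangle|0_M\rangle\big\|^2 .
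\]
To order $\varepsilon^2$ each of the two paths jumps once. Using Eq.~(\ref{F}) and $K''=4\lambda^2W$, we find the coefficient
\[
-\!\!\int\limits_{0<\tau_1<\tau_2<T}\!\!\!d^2\tau\,e^{-Q(\tau_2-\tau_1)}\cos[\vartheta(\tau_2-\tau_1)+\vartheta(\tau_1)-\vartheta(\tau_2)].
\]
Divide by $T$ and let $T\to\infty$. Since $\vartheta$ has a limit, dominated convergence gives
\begin{equation}
\gamma_2=\int_0^\infty e^{-Q(t)}\cos\vartheta(t)\,dt=\frac12\int_{-\infty}^\infty e^{-K(t)}dt.\label{g2}
\end{equation}

By Eq.~(\ref{K}), $K$ is analytic for $-\pi<{\rm Im}\,t<0$ and continuous on the closed strip. For real $t$ and $0\le y\le\pi$,
\[
{\rm Re}K(t-iy)\ge\frac{\lambda^2}{\pi^2}\int_0^\infty G(x)\frac{1-\cos xt}{x\sinh\pi x}\,dx .
\]
The right side grows linearly in $|t|$, because $G(0)>0$. We may therefore move the contour in Eq.~(\ref{g2}) to ${\rm Im}\,t=-\pi$. There $K$ is real, and we obtain $\gamma_2=b>0$.

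\emph{Step 5: coherence.} Let $T\ge1$. The function $Q(T)/T$ is positive and continuous and tends to $\Gamma$, so it is bounded below by a positive constant. For small $\varepsilon$, then, $e^{\gamma T-Q(T)}$ stays below a constant smaller than one. Inserting Eq.~(\ref{M}) into Eq.~(\ref{uv}) gives
\begin{align*}
2|u|&=e^{-\gamma T}+e^{-Q(T)}+O(\varepsilon^2e^{-\gamma T}),\\
2|v|&=e^{-\gamma T}-e^{-Q(T)}+O(\varepsilon^2e^{-\gamma T}),\\
2\sqrt{p_{01}p_{10}}&=1-e^{-Q(T)}+O(\varepsilon^2),\\
2\sqrt{p_{00}p_{11}}&=1+e^{-Q(T)}+O(\varepsilon^2).
\end{align*}
Adding the first two lines proves (i).

\emph{Step 6: entanglement.} The same four lines give, for $T\ge1$,
\begin{equation}
E_{1,2}=\pm e^{-Q(T)}-\tfrac12(1-e^{-\gamma T})+O(\varepsilon^2).\label{E}
\end{equation}
Put $x=\gamma T_*/2=Ze^{-\Gamma T_*}$. It is of order $\varepsilon^2\ln(1/\varepsilon)$, so $x\to0$ and the error term in Eq.~(\ref{E}) is $o(x)$.

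For $T\ge T_*+\delta/\Gamma$, Eqs.~(\ref{Q}) and (\ref{E}) give
\[
E_{1,2}\le x\,[e^{-\delta}-1+o(1)]<0 ,
\]
so $\Phi$ is entanglement breaking. For $T_*/2\le T\le T_*-\delta/\Gamma$ they give
\[
E_1\ge x\,[e^{\delta}-1-o(1)]>0 .
\]
For $1\le T\le T_*/2$ we have $e^{-Q(T)}\ge{\rm const}\sqrt x\gg x$, so again $E_1>0$. For $T\le1$, Eq.~(\ref{M}) shows that $E_1\to e^{-Q(T)}>0$ uniformly. This proves (ii).

Finally, restore the units and fix $\Omega$ and $T$. As $a\to\infty$ we have $T_*\to0$, $\Gamma T\to\infty$ and $\gamma T\to0$. The first two claims of (iii) thus follow from (ii) and (i). By Eq.~(\ref{M}),
\begin{equation}
\Phi(\cdot)\to\tfrac12\big[\,(\cdot)+\sigma_x(\cdot)\sigma_x\big].\label{limit}
\end{equation}
This limit is a random bit flip, which freezes every coherence measure on $\mathcal S$ by Sec.~III. The last claim follows by continuity.
\end{proof}

The interpretation is simple. The Unruh bath monitors $\sigma_x$ at the rate $\Gamma\propto a$. Only the gap can change $\sigma_x$, and fast monitoring suppresses such changes. Indeed, at weak coupling Eq.~(\ref{g2}) gives $b=(a/\Gamma)[1+O(\lambda^2)]$, which corresponds to the Zeno rate $\gamma\simeq\Omega^2/\Gamma$. The correlation $\langle\sigma_x\otimes\sigma_x\rangle$ therefore survives. It is classical as far as entanglement is concerned, but it is coherence in the energy basis.

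Theorems \ref{t1} and \ref{t2} together show that $\eta<1$ at every finite $a$, while $\eta\to1$ as $a\to\infty$. So the exact coherence cannot be a decreasing function of the acceleration. Since $\mu\le1-\eta$, they also show that no positive lower bound on $\mu$ holds uniformly in $a$.

\subsection{Dependence on size and switching}

Theorem~\ref{t2} keeps the shape of the detector fixed in units of $1/a$. The revival does not depend on this choice. The following explicit bound applies to a detector of fixed size.

\begin{proposition}\label{p3}
Let a uniformly accelerated detector lie within proper distance $1/(3a)$ of its central worldline. For every profile, every $\lambda\neq0$ and all $\Omega$ and $T$,
\[
1-\eta\le\exp\Big[\frac{5\pi^2e^{\lambda^2/\pi^2}}{\lambda^2}\,\frac{\Omega^2T}{a}\Big]-1 .
\]
\end{proposition}

\begin{proof}
On the support, $\cosh d\le3/2$, so $d\le1$. Hence $G(0)\ge4/5$, and $G(x)\ge G(0)/2$ for $|x|\le1$. Since $\omega\coth(\pi\omega/a)\ge a/\pi$, Eq.~(\ref{modF}) gives
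\[
-\ln|\mathcal F|\ge\frac\Gamma2\int_{|\omega|\le a}|\hat\xi|^2\frac{d\omega}{2\pi}.
\]

In $M_{xx}=\tr[\sigma_x\Phi(|+\rangle\langle+|)]$ the two paths agree at both ends. They thus have an even number of jumps in total, at times $\tau_1<\dots<\tau_{2n}$. We have $|\xi|=1$ on the intervals $(\tau_{2j-1},\tau_{2j})$ and $\xi=0$ elsewhere. Let $l$ be the total length of these intervals.

For $t>0$, $\|\xi(\cdot+t)-\xi\|_2^2\le4nt$. Average this inequality over $0\le t\le2/a$ and use Plancherel's identity. The average of $2(1-\cos\omega t)$ is at least one for $|\omega|\ge a$, so
\[
\int_{|\omega|>a}|\hat\xi|^2\frac{d\omega}{2\pi}\le\frac{4n}{a}.
\]
As $\|\xi\|_2^2=l$, it follows that $|\mathcal F|\le e^{2n\Gamma/a}e^{-\Gamma l/2}$.

Each jump belongs to one of the two paths and has an amplitude of modulus $\Omega/2$. The ordered left endpoints of the intervals contribute at most $T^n/n!$, and each length contributes at most $2/\Gamma$. Therefore
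\[
|1-M_{xx}|\le\sum_{n\ge1}\frac1{n!}\Big(\frac{2e^{2\Gamma/a}\Omega^2T}{\Gamma}\Big)^n .
\]
The claim follows from $\eta\ge{\rm Re}(u+v)=M_{xx}$ and $4/5\le G(0)\le1$.
\end{proof}

The limit (\ref{limit}) also holds for smooth switching. Multiply $\lambda$ by a fixed switching function $\chi(\tau)$ that is positive on $(0,T)$. Then $\xi$ is replaced by $\chi\xi$ in Eq.~(\ref{modF}). The factor multiplying $|\widehat{\chi\xi}|^2$ is nonnegative and diverges with $a$ at every frequency. By Fatou's lemma, $\mathcal F\to0$ whenever $s\ne s'$. Pairs with $s=s'$ that contain a jump have measure zero. Dominated convergence therefore leaves only the equal constant paths, which gives Eq.~(\ref{limit}).

The same argument applies if $G(\omega/a)$ is replaced by the form factor $e^{-\kappa^2\omega^2}$ of Ref.~\cite{WTJF}, with a fixed width $\kappa$. We do not claim the rates of Theorem~\ref{t2} for these two variants.

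\section{Conclusions}

We have determined when a gapped two-level Unruh-DeWitt detector can freeze a quantum resource, without any assumption on the strength of its coupling. Its channel has full Kraus rank on every trajectory. A convex measure of coherence or entanglement is then frozen exactly when it survives the replacement of the detector by a maximally mixed qubit. This extends the no-freezing result of Ref.~\cite{WTJF} from one family of states at first order to all states and all couplings.

At large acceleration the exact dynamics reverses the first-order prediction. The coherence of an entangled pair lasts for a time $1/\gamma\propto a/\Omega^2$, and at fixed interaction time it is fully recovered as $a\to\infty$. Its entanglement lasts only for $T_*\simeq(2/\Gamma)\ln(a/\Omega)$. The ratio of the two lifetimes grows as $(a/\Omega)^2/\ln(a/\Omega)$, which makes the greater robustness of coherence quantitative.

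Our large-acceleration results concern a single coupled detector whose size is of order $1/a$ or less. They do not give the coherence curve at intermediate accelerations, and they do not cover detectors much wider than $1/a$. These cases, and that of several detectors coupled to the same field, are left open.

\begin{thebibliography}{99}
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{UW} W. G. Unruh and R. M. Wald, Phys. Rev. D \textbf{29}, 1047 (1984).
\bibitem{LM} A. G. S. Landulfo and G. E. A. Matsas, Phys. Rev. A \textbf{80}, 032315 (2009).
\bibitem{BCP} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{BCA} T. R. Bromley, M. Cianciaruso, and G. Adesso, Phys. Rev. Lett. \textbf{114}, 210401 (2015).
\bibitem{Yu} X.-D. Yu, D.-J. Zhang, C. L. Liu, and D. M. Tong, Phys. Rev. A \textbf{93}, 060303(R) (2016).
\bibitem{WTJF} J. Wang, Z. Tian, J. Jing, and H. Fan, Phys. Rev. A \textbf{93}, 062105 (2016), arXiv:1601.03238.
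\bibitem{Du} M.-M. Du \emph{et al.}, arXiv:2408.12370.
\bibitem{Zhao} X.-L. Zhao, Z. Yang, and S.-M. Wu, arXiv:2611.29322.
\bibitem{Li} S.-H. Li, H.-C. Yang, R.-Y. Xu, and S.-M. Wu, arXiv:2601.02976.
\bibitem{Huang} Z. Huang, arXiv:2610.05079.
\bibitem{Zhang} A. Zhang, arXiv:1711.04653.
\bibitem{MA} D. Moustos and C. Anastopoulos, arXiv:1611.02477.
\bibitem{KB} G. Kaplanek and C. P. Burgess, arXiv:1912.12951.
\bibitem{LCH} S.-Y. Lin, C.-H. Chou, and B. L. Hu, arXiv:0803.3995.
\bibitem{Landulfo} A. G. S. Landulfo, Phys. Rev. D \textbf{93}, 104019 (2016).
\bibitem{GM} K. Gallock-Yoshimura and R. B. Mann, arXiv:2109.07495.
\bibitem{Tjoa} E. Tjoa, arXiv:2207.01141.
\bibitem{HS} R. A. Harris and L. Stodolsky, Phys. Lett. B \textbf{116}, 464 (1982).
\bibitem{Leggett} A. J. Leggett \emph{et al.}, Rev. Mod. Phys. \textbf{59}, 1 (1987).
\bibitem{KM} M. K\"onenberg and M. Merkli, arXiv:1503.02972.
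\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. \textbf{9}, 267 (1968).
\bibitem{Ruep} M. H. Ruep, arXiv:2103.13400.
\bibitem{FV} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) \textbf{24}, 118 (1963).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{HSR} M. Horodecki, P. W. Shor, and M. B. Ruskai, Rev. Math. Phys. \textbf{15}, 629 (2003).
\bibitem{RS} H. Reeh and S. Schlieder, Nuovo Cimento \textbf{22}, 1051 (1961).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII, Sec. 1.
\end{thebibliography}

\end{document}
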